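\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\la{\lambda_1(M)}
\def\eps{\varepsilon}

\begin{document}

\title{SHARP PINCHING THEOREMS FOR THE FIRST EIGENVALUE OF EUCLIDEAN
HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed hypersurface of $\R^{n+1}$ of volume $1$, and let
$D=n\|H\|_2^2-\la$ be its deficit in Reilly's inequality. We find the optimal
rate at which $M$ approaches a sphere in Hausdorff distance as $D\to0$. For
$n=2,3$ the rate is $\sqrt D$, and no curvature bound is needed. For $n\geq4$
we determine it under a bound on $\|H\|_p$, for every $p>n-1$. We also show
that a small deficit forces $M$ to be an embedded sphere when $H$ is bounded in
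$L^p$, $p>n$, and the second fundamental form is bounded in $L^q$, $q>2$. This
fails for $q=2$ in every dimension. Thus a conjecture of Hu and Xu holds in
Euclidean space exactly when $q>2$.
\end{abstract}

\noindent{\em Key words:} Reilly inequality, quantitative stability, mean
curvature, sphere theorem.

\noindent{\em Mathematics Subject Classification:} 53A07, 53C21, 58J50.

\section{Introduction and preliminaries}

In this paper a {\em hypersurface} is a closed connected manifold $M^n$,
$n\geq2$, with an immersion $\phi$ into $\R^{n+1}$ and the induced metric. We
write $V$ for volume, $B$ for the second fundamental form,
$H=\frac1n\mathrm{tr}\,B$ for the mean curvature, and
$0=\lambda_0<\lambda_1\leq\cdots$ for the eigenvalues of the Laplacian. When
$V(M)=1$, Reilly's inequality \cite{rei} states that
$$D(M):=n\|H\|_2^2-\la\geq0,$$
with equality only for round spheres. Let $x_0$ be the center of mass of $M$,
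let $R=\sqrt{n/\la}$, and let $S_M$ be the sphere of center $x_0$ and radius
$R$. If $D(M)$ is small, how far can $M$ be from $S_M$, and must $M$ be
diffeomorphic to it?

Colbois and Grosjean \cite{cg} proved that the Hausdorff distance
$d_H(\phi(M),S_M)$ is small if $n\|H\|_4^2-\la$ is small in terms of
$\|H\|_\infty$. Aubry, Grosjean and Roth \cite{agr} replaced $\|H\|_\infty$ by
$\|H\|_p$, $p>n$, and obtained a power rate whose exponent tends to $0$ as
$p\to n$. Aubry and Grosjean \cite{ag1} then proved convergence as $D(M)\to0$
under a bound on $\|H\|_p$ with $p>n-1\geq2$, and showed that thin tubes
obstruct it when $2<p\leq n-1$. Hu and Xu \cite{hx}, who work in a Riemannian
ambient space, obtained the exponent $\frac1{2(2n+1)}$ for the stronger
pinching of $n\|H\|_\infty^2-\la$.

All these results assume a curvature bound. Our first theorem removes it in low
dimensions.

\begin{theo}\label{low}
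Let $n\in\{2,3\}$. There are constants $c_n,K_n>0$ such that every hypersurface
with $V(M)=1$ and $D(M)\leq c_n$ satisfies
$$d_H(\phi(M),S_M)\leq K_n\sqrt{D(M)}.$$
\end{theo}

For $n-1<p\leq\infty$ put
$$\omega_{n,p}(t)=\begin{cases}
t^{1/2}& n=2,3,\\
t^{\frac{p-n+1}{p-2}}& n\geq4,\ n-1<p<n,\\
\bigl(t\log\frac1t\bigr)^{1/2}& n=4,\ p\geq4,\\
t^{\frac{2p-n}{n(p-2)}}& n\geq5,\ p\geq n.
\end{cases}$$
For $p=\infty$, exponents are understood as limits; the last one is then $2/n$.

\begin{theo}\label{high}
Let $n\geq4$, $n-1<p\leq\infty$ and $A>0$. There are constants $c_n>0$ and
$K=K(n,p,A)$ such that every hypersurface with $V(M)=1$, $\|H\|_p\leq A$ and
$D(M)\leq c_n$ satisfies
$$d_H(\phi(M),S_M)\leq K\,\omega_{n,p}(D(M)).$$
\end{theo}

We turn to the topology. A sufficiently pinched hypersurface is diffeomorphic
to $\S^n$ under a bound on $\|B\|_\infty$ \cite{cg}, or on $\|B\|_q$ with $q>n$
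\cite{agr,ag2,hx}. Hu and Xu conjectured in the introduction of \cite{hx} that,
if $\|H\|_\infty$ is bounded and $n\|H\|_\infty^2-\la$ is small, then a bound
on $\|B\|_q$ for some $q>0$ forces $M$ to be an embedded sphere. They left the
range $0<q\leq n$ open, even in space forms. We show that in $\R^{n+1}$ the
threshold is $q=2$, whatever the dimension.

\begin{theo}\label{diffeo}
Let $n\geq2$, $p>n$, $q>2$, $A>0$ and $0<\theta<1$. There is
$c=c(n,p,q,A,\theta)>0$ with the following property. If $V(M)=1$,
$\|H\|_p\leq A$, $\|B\|_q\leq A$ and $D(M)\leq c$, then $\phi$ is an embedding,
the radial projection $F:M\to S_M$ is a diffeomorphism, and
$$\bigl||dF(e)|^2-1\bigr|\leq\theta$$
for every unit tangent vector $e$.
\end{theo}

For $n\geq3$, examples in \cite{ag2} show that $p>n$ cannot be relaxed to
$p=n$. The rates above and the condition $q>2$ are optimal as well.

\begin{theo}\label{sharp}
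Let $n\geq2$.
\begin{enumerate}
\item For each $p\in(n-1,\infty]$ there are $c>0$ and embedded hypersurfaces
$M_k$ of volume $1$, with $\|H\|_p$ bounded and $0<D(M_k)\to0$, such that
$d_H(M_k,S)\geq c\,\omega_{n,p}(D(M_k))$ for every round sphere $S$.
\item There are oriented hypersurfaces $M_k$ of volume $1$, not simply
connected, with $\|H\|_\infty$ and $\|B\|_2$ bounded and
$n\|H\|_\infty^2-\lambda_1(M_k)\to0$. They are embedded if $n\geq3$.
\end{enumerate}
\end{theo}

So the conjecture of Hu and Xu is false for $q\leq2$, and true in $\R^{n+1}$
for $q>2$. We do not treat other ambient spaces.

\medskip
We now fix notation. Norms are taken with respect to the Riemannian measure,
which is omitted from integrals. Let $X$ be the position vector, $X^T$ its
tangential part, $\nu$ a local unit normal and $b_n$ the volume of the unit
ball of $\R^n$. Our Laplacian is nonnegative, and signs are chosen so that
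\begin{equation}\label{hsiung}
\Delta X=nH\nu,\qquad \tfrac12\Delta|X|^2=n\scal{H\nu}{X}-n.
\end{equation}
The Michael--Simon inequality \cite{ms} gives $K_0=K_0(n)$ such that, for
Lipschitz $f\geq0$,
\begin{equation}\label{sobol}
\|f\|_{\frac n{n-1}}\leq K_0\int_M\bigl(|\nabla f|+|H|f\bigr).
\end{equation}

Set $c_n=\min\{n/(2K_0^2),1/3\}$ and $v_n=(\sqrt2K_0)^{-n}$. We call a
hypersurface {\em normalized} if
$$\la=n,\qquad \int_MX=0,\qquad V(M)\geq v_n.$$
In that case we put
$$E=\int_M(H^2-1),\qquad W=(|H|-2)_+,\qquad T=\int_MW^{n-1}.$$

\begin{lem}\label{norm}
If $V(M)=1$ and $D(M)\leq c_n$, then $\|H\|_2^{-1}\leq R\leq\sqrt2K_0$. The
immersion $(\phi-x_0)/R$ is normalized, has volume $R^{-n}$, and satisfies
$E=R^{2-n}D(M)/n$.
\end{lem}

\begin{proof}
With $f=1$, (\ref{sobol}) gives $\|H\|_2\geq1/K_0$. Hence
$n/(2K_0^2)\leq\la\leq n\|H\|_2^2$. The rest follows by scaling.
\end{proof}

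The letter $C$ denotes constants which may change from line to line. They
depend only on $n$, and also on $p,q,A$ where the corresponding bounds are
assumed.

\section{The $L^2$-estimates}

For normalized $M$, let $Y=H\nu-X$ and $u=|X|^2-1$. The following lemma is a
variant of estimates in \cite{cg,ag2}. What matters here is that its constants
do not involve $V(M)$.

\begin{lem}\label{l2}
We have $\|X^T\|_2^2\leq\|Y\|_2^2\leq E$ and $\|u\|_2^2\leq2E$. Both $\int_MW$
and $\int_MW^2$ are at most $9E$. If $|X|\leq3$ on $M$, then
$$\|\Delta u\|_2\leq18n\sqrt E,\qquad|\Delta u|\leq2n(3|H|+1).$$
\end{lem}

\begin{proof}
The coordinates have mean zero and $\sum_i|\nabla X_i|^2=n=\la$, so
$\int_M|X|^2\leq V(M)$. Thus the mean $\bar u$ of $u$ lies in $[-1,0]$. By
(\ref{hsiung}), $\int_M\scal{H\nu}X=V(M)$, and therefore
$$E=\|Y\|_2^2+V(M)|\bar u|.$$
The tangential part of $Y$ is $-X^T$, which gives the first claim. Since
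$\nabla u=2X^T$, the Poincar\'e inequality yields
$\|u\|_2^2\leq\frac4n\|Y\|_2^2+V(M)\bar u^2\leq2E$.

The function $G=|Y|+|u|$ satisfies $\|G\|_2\leq3\sqrt E$ and $|H|\leq1+G$.
Hence $W\leq(G-1)_+$, so $W$ and $W^2$ are at most $G^2$. The last claim
follows from $\Delta u=2n(\scal{H\nu}X-1)=2n(u+\scal YX)$.
\end{proof}

\section{Proof of Theorems \ref{low} and \ref{high}}

We use two technical lemmas, proved in Section \ref{tech}. The first controls
thin parts of $M$. The second controls holes.

\begin{lem}\label{thin}
Let $M$ be normalized, let $f$ be a $1$-Lipschitz function on $M$ with
$\min f\leq1$, and let $\Omega=\{f>0\}$. Then
$$\max f\leq C\bigl(V(\Omega)^{1/n}+V(\Omega)+T\bigr).$$
\end{lem}

\begin{lem}\label{hole}
Let $M$ be normalized, with $\bigl||X|-1\bigr|\leq h$ everywhere. Then each
point of $\S^n$ is within distance $C(h+T)$ of $X(M)$.
\end{lem}

Fix $m_0=m_0(n)>0$ with $m_0\leq\min\{1,v_n/2\}$ and $16K_0m_0^{1/n}\leq1$. Put
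$m_j=2^{-j}m_0$ and
$$\Phi(s)=\sup_{V(U)\leq s}\int_U|\Delta u|,\qquad
\Theta=\sum_{j\geq0}m_j^{\frac2n-1}\Phi(m_j).$$

\begin{pro}\label{master}
There is $\eps_n\in(0,1)$ such that, for normalized $M$:
\begin{enumerate}
\item if $E+T>\eps_n$, then $d_H(X(M),\S^n)\leq C(E+T)$;
\item if $E+T\leq\eps_n$, then $|X|\leq3$ and
$d_H(X(M),\S^n)\leq C(\sqrt E+T+\Theta)$.
\end{enumerate}
\end{pro}

\begin{proof}
Some point of $M$ has $|X|\leq1$, so every point of $\S^n$ is within distance
$2$ of $X(M)$. By Lemma \ref{l2}, $V(\{|X|>2\})\leq E$. Lemma \ref{thin}
applied to $|X|-2$ gives
$$\max|X|\leq2+C(E^{1/n}+E+T).$$
This proves the first assertion, and also $|X|\leq3$ in the second if $\eps_n$
is small.

Now let $E+T\leq\eps_n$. We use a discrete form of the level set method of
\cite{tal}, and stop it when the curvature term in (\ref{sobol}) can no longer
be absorbed. Let $v$ be $u$ or $-u$, and set
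$$t_j=\min\{t\geq0:V(\{v>t\})\leq m_j\},\qquad a_j=t_{j+1}-t_j.$$
Then $t_0\leq(2E/m_0)^{1/2}$, and $t_j$ increases to $\max v_+$.

Suppose $a_j>0$ and let $f=\min\{(v-t_j)_+,a_j\}$. This function vanishes
outside a set of volume at most $m_j$, and equals $a_j$ on a set of volume at
least $m_j/2$. Moreover
$$\int_M|\nabla f|^2=\int_Mf\Delta v\leq a_j\Phi(m_j).$$
Apply (\ref{sobol}) to $f$, use $|H|\leq2+W$ and H\"older's inequality, and
divide by $a_jm_j^{1-1/n}$. We obtain
$$\frac12\leq K_0\Bigl(\frac{m_j^{2/n-1}\Phi(m_j)}{a_j}\Bigr)^{1/2}
+2K_0m_j^{1/n}+K_0\bigl(Tm_j^{-1/n}\bigr)^{\frac1{n-1}}.$$
Let $J\leq\infty$ be the first index with $m_J^{1/n}<(8K_0)^{n-1}T$. For $j<J$
each of the last two terms is at most $1/8$, so
$a_j\leq16K_0^2m_j^{2/n-1}\Phi(m_j)$. If $J$ is finite, Lemma \ref{thin}
applied to $(v-t_J)/6$ gives $\max v-t_J\leq CT$. Summing, we get
$$\|u\|_\infty\leq C(\sqrt E+T+\Theta).$$
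Since $\bigl||X|-1\bigr|\leq|u|$, Lemma \ref{hole} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Write $D=D(M)$ and normalize. As $n\leq3$, Lemma \ref{l2} gives $T\leq9E$. In
the second case of Proposition \ref{master} we have $\Phi(s)\leq C\sqrt{Es}$,
and so $\Theta\leq C\sqrt E$ because $2/n>1/2$. In both cases
$d_H(X(M),\S^n)\leq C(\sqrt E+E)$. By Lemma \ref{norm}, at the original scale,
$$d_H(\phi(M),S_M)\leq C\bigl(R^{2-n/2}\sqrt D+R^{3-n}D\bigr)\leq C\sqrt D.$$
Only the upper bound for $R$ has been used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
We may assume $D=D(M)>0$. Now $1/A\leq R\leq C$. After normalization, $V(M)$
and $\|H\|_p$ are therefore bounded and $E\leq CD$. Interpolation between
$\|W\|_2$ and $\|W\|_p$ gives
$$T\leq CD^{\frac{p-n+1}{p-2}}.$$
In the second case of Proposition \ref{master}, Lemma \ref{l2} gives
$\Phi(s)\leq C\min\{\sqrt{Ds},s^{1-1/p}\}$. Split the sum $\Theta$ at
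$m_*=D^{p/(p-2)}$. As $2/n>1/p$, the terms with $m_j\leq m_*$ contribute at
most
$$Cm_*^{\frac2n-\frac1p}=CD^{\frac{2p-n}{n(p-2)}}.$$
If $n\geq5$, the other terms contribute at most $C\sqrt D\,m_*^{2/n-1/2}$,
which is the same power of $D$.

If $n=4$, that power is $D^{1/2}$, and at most $C\log(1/D)$ terms remain. The
function $\Phi$ is the primitive of the decreasing rearrangement of
$|\Delta u|$. By Hardy's inequality,
$$\sum_j\frac{\Phi(m_j)^2}{m_j}\leq2\int_0^\infty\frac{\Phi(s)^2}{s^2}\,ds
\leq8\|\Delta u\|_2^2\leq CD.$$
The Cauchy--Schwarz inequality then gives $\Theta\leq C(D\log\frac1D)^{1/2}$.

Finally, $(p-n+1)-\frac{2p-n}n=(p-n)(1-\frac2n)$ has the sign of $p-n$. It
follows that every term in Proposition \ref{master} is at most
$C\omega_{n,p}(D)$.
\end{proof}

\section{Proof of Theorem \ref{diffeo}}

The main point is to show that $M$ has only one sheet over the sphere. The
bound on $\|B\|_q$ will imply that different sheets can be joined only above a
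set of small capacity, which is incompatible with $\la=n$. We need two more
lemmas, also proved in Section \ref{tech}. We write $M(x,r)=\{|X-x|<r\}$.

\begin{lem}\label{mono}
Let $f\geq0$ be smooth on $M$, let $a>1$ and $x\in\R^{n+1}$, and put
$m(r)=r^{-n}\int_{M(x,r)}f^a$. For every $r_0>0$,
$$\sup_{r\leq r_0}m(r)^{\frac1a}\leq m(r_0)^{\frac1a}
+\int_0^{r_0}\Bigl(r^{-n}\int_{M(x,r)}(a|\nabla f|+n|H|f)^a\Bigr)^{\frac1a}dr.$$
\end{lem}

\begin{lem}\label{cover}
There is $\kappa_n>0$ with the following property. Let $Z\subset\S^n$ be closed
and covered by finitely many geodesic balls $B(z_i,\rho_i)$, $\rho_i\leq1/2$,
with
$$\kappa:=\sum_i\rho_i^{n-2}\log(1/\rho_i)\leq\kappa_n.$$
Then there are a compact set $L\subset\S^n\setminus Z$ and radii $s_i$ such
that
$$\S^n\setminus L\subset\bigcup_iB(z_i,s_i),\qquad\sum_is_i^{n-2}\leq C\kappa,$$
and the restriction to $L$ of any finite covering space of $\S^n\setminus Z$ is
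a product $L\times\{1,\dots,d\}$, $d\geq0$.
\end{lem}

In this statement the covering may have different numbers of sheets, possibly
zero, over different components of $\S^n\setminus Z$.

\begin{proof}[Proof of Theorem \ref{diffeo}]
We may take $p$ and $q$ finite. By Lemma \ref{norm}, it suffices to consider a
sequence of normalized hypersurfaces with $V(M)$, $\|H\|_p$, $\|B\|_q$ bounded
and $E\to0$, and to prove the conclusion for all but finitely many of them. We
omit the index.

By Theorems \ref{low} and \ref{high}, $|X|\to1$ uniformly. Put $F=X/|X|$ and
$$\psi=\frac{|X^T|^2}{|X|^2}=1-\scal F\nu^2.$$
Then $0\leq\psi\leq1$, $|\nabla\psi|\leq C(1+|B|)$ and $\int_M\psi\leq CE$. For
a unit tangent vector $e$,
\begin{equation}\label{dF}
|dF(e)|^2=|X|^{-2}\bigl(1-\scal eF^2\bigr),\qquad\scal eF^2\leq\psi.
\end{equation}
The Jacobian of $F$ is $J_F=|X|^{-n}\sqrt{1-\psi}$, so $\int_M|1-J_F|\to0$. Let
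$Z=F(\{\psi\geq1/2\})$. Over $\S^n\setminus Z$ the map $F$ is a proper local
diffeomorphism, hence a finite covering, and it distorts the metric by a
bounded factor.

\medskip\noindent{\em Step 1: $Z$ is small.}
Let $\beta=(q+2)/2\in(2,q)$, and choose $r_0\to0$ with $r_0^{-n}E\to0$. We
claim that, far enough along the sequence, each $y$ with $\psi(y)\geq1/2$
admits a radius $r\leq r_0$ with
\begin{equation}\label{conc}
\int_{M(X(y),r)}(1+|B|)^q\geq r^{n-\beta}.
\end{equation}
Indeed, otherwise Lemma \ref{mono} with $f=\psi$ and $a=q$ would give
$$\tfrac12b_n^{1/q}\leq C(r_0^{-n}E)^{1/q}+C\int_0^{r_0}r^{-\beta/q}dr
\longrightarrow0.$$
By compactness and Vitali's lemma, we can choose finitely many disjoint
Euclidean balls satisfying (\ref{conc}) whose triples cover
$X(\{\psi\geq1/2\})$. Projecting, we cover $Z$ by balls $B(z_i,\rho_i)$ with
$\rho_i\leq6r_0$ and $\sum_i\rho_i^{n-\beta}\leq C$. Since $\beta>2$, we get
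$\kappa\to0$. Let $L$, $s_i$ and $d$ be given by Lemma \ref{cover}. Then
$\sum_is_i^{n-2}\to0$. (For $n=2$ this means that there are no balls.)

\medskip\noindent{\em Step 2: $d\leq1$.}
Let $\chi$ be the minimum of $1$ and the functions
$(\mathrm{dist}(\cdot,z_i)/s_i-1)_+$. Then $\{\chi>0\}\subset L$, and
$$\int_{\S^n}|\nabla\chi|^2+V(\{\chi\neq1\})\leq C\sum_is_i^{n-2}\to0.$$
Suppose $d\geq2$. Each sheet over $\{\chi>0\}$ is a union of components of
$\{\chi\circ F>0\}$. Restrict $\chi\circ F$ to one sheet and extend it by zero.
Doing this for two sheets, we obtain two Lipschitz functions on $M$ which are
positive on disjoint sets and whose Rayleigh quotients tend to $0$. This
contradicts $\la=n$. Hence $F$ is injective on $F^{-1}(L)$.

\medskip\noindent{\em Step 3: the volume of balls.}
Lemma \ref{mono} with $f=1$, $a=p>n$ and $r_0=1$ gives $V(M(x,r))\leq Cr^n$ for
all $x$ and all $r\leq1$. The part of the cone over $B(z_i,s_i)$ lying in
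$\{|x|\leq2\}$ is covered by $C/s_i$ balls of radius $s_i$. Thus
$$V\bigl(F^{-1}(\S^n\setminus L)\bigr)\leq C\sum_is_i^{n-1}\to0.$$
By Step 2, the area formula and $\int_M|1-J_F|\to0$, it follows that
$V(F^{-1}(U))\leq V(U)+o(1)$, uniformly over Borel sets $U\subset\S^n$. Given
$\eta>0$, we can therefore fix a small $r>0$ such that eventually, for all
$x\in X(M)$,
\begin{equation}\label{allard}
V(M(x,r))\leq(1+\eta)b_nr^n,\qquad r^{1-n/p}\|H\|_p\leq\eta.
\end{equation}

\medskip\noindent{\em Step 4: conclusion.}
We apply Allard's theorem (\cite{all}, \cite[Theorem 24.2]{sim}) to the
integral varifold defined by $X$. It provides $\eta,\gamma>0$, depending on $n$
and $p$, such that (\ref{allard}) has the following consequence. In
$B(x,\gamma r)$, the set $X(M)$ coincides with the graph of a function on an
$n$-disc of center $x$ and radius $\gamma r$, whose $C^{1,1-n/p}$-norm is
bounded in terms of $n,p,r$.

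So $\psi$ is a uniformly H\"older function on $X(M)$, and
$V(M(x,s))\geq s^n/C$ for $x\in X(M)$ and $s\leq\gamma r$. As
$\int_M\psi\to0$, we conclude that $\psi\to0$ uniformly. By (\ref{dF}),
$|dF(e)|^2\to1$ uniformly. Then $F$ is a covering of $\S^n$ by a connected
manifold, hence a diffeomorphism. In particular $X$ is injective.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The examples require lower bounds for eigenvalues. These come from the next two
lemmas, proved in Section \ref{tech}. The first is a form of Temple's
inequality \cite{tem}.

\begin{lem}\label{temple}
Let $M\subset\R^{n+1}$ be an embedded hypersurface which is invariant under
signed permutations of the coordinates. Suppose that
$\lambda_{n+2}(M)\geq n+1$ and $\delta:=n\|H\nu-X\|_2/\|X\|_2\leq1/2$. Then
$$\frac n{V(M)}\int_MH^2-\la\leq3\delta^2.$$
\end{lem}

For the second, let $n\geq3$ and let $N$ be a disjoint union of one or two unit
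spheres. Consider a sequence of closed manifolds $M$, with parameters
$0<\tau\leq h\to0$. Suppose that a region $U\subset M$ is identified with the
complement in $N$ of $I$ balls, with radii in $[\tau,5\tau]$ and disjoint
doubles. We call the difference between a doubled ball and the ball an
{\em annulus}. Assume that:
\begin{itemize}
\item[(a)] the two metrics on $U$ are uniformly equivalent, and their
difference tends to $0$ in measure;
\item[(b)] each component of $M\setminus U$, together with its adjacent annuli,
becomes after dilation by $1/\tau$ uniformly bi-Lipschitz to a cylinder
$\S^{n-1}\times[0,l]$, possibly capped at one end, with $1\leq l\leq Ch/\tau$;
\item[(c)] $h\tau I^{2/n}\to0$.
\end{itemize}

\begin{lem}\label{spec}
There are uniformly bounded linear maps $H^1(M)\to H^1(N)$,
$f\mapsto\tilde f$, with $\tilde f=f$ on $U$. If a sequence $f$ is bounded in
$H^1(M)$ and $\tilde f\rightharpoonup f_\infty$ in $H^1(N)$, then
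$$\int_{M\setminus U}f^2\to0,\qquad\int_Mf^2\to\int_Nf_\infty^2,\qquad
\liminf\int_M|\nabla f|^2\geq\int_N|\nabla f_\infty|^2.$$
In particular $V(M\setminus U)\to0$, $V(M)\to V(N)$, and
$\liminf\lambda_j(M)\geq\lambda_j(N)$ for each $j$.
\end{lem}

All the examples below have volume bounded above and below, so we leave out the
final dilation to volume $1$. We also use the following modification of $\S^n$.

\medskip\noindent{\em Flattening.}
Near any of its points, $\S^n$ is the graph of $g(y)=\sqrt{1-|y|^2}-1$ over the
tangent plane. Given $\eps\in(0,1)$, a logarithmic cutoff provides $\sigma>0$
and a smooth $\zeta:[0,\infty)\to[0,1]$ such that $\zeta=0$ on $[0,2\sigma]$,
$\zeta=1$ on $[1/4,\infty)$ and $t|\zeta'|+t^2|\zeta''|\leq\eps$. Replace $g$
by $\zeta(|y|/\ell)g(y)$. The new function has gradient $O(\ell)$ and Hessian
$-\zeta\,\mathrm{Id}+O(\eps+\ell^2)$ on $\{|y|\leq\ell/4\}$. For small $\ell$,
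this creates a flat disc of radius $2\sigma\ell$, and all principal curvatures
stay at most $1+C\eps$ in absolute value.

\begin{proof}[Proof of Assertion 1]
We modify $\S^n$ in the same rotationally symmetric way within distance $1/2$
of each of the points $\pm e_1,\dots,\pm e_{n+1}$. The resulting $M$ will
contain a point of norm at least $1+h$, where $h\to0$. It still contains the
points $(\pm1,\dots,\pm1)/\sqrt{n+1}$. Testing at these points shows that a
sphere within Hausdorff distance $t\leq1$ of $M$ has center $O(t)$ and radius
$1+O(t)$. Hence $d_H(M,S)\geq h/C$ for every sphere $S$.

Put $\mathcal E=\|H\nu-X\|_2^2$. By Lemma \ref{temple}, it suffices to arrange
that
$$\|H\|_p\leq C,\qquad\lambda_{n+2}(M)\geq n+1,\qquad\mathcal E\to0,\qquad
\omega_{n,p}(\mathcal E)\leq Ch.$$

In the first three cases $M$ is the radial graph of $1+w$, where $w=\varphi(t)$
and $t$ is the distance to the nearest point $\pm e_i$. When $\|w\|_{C^1}$ is
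small enough, comparison of the metrics gives $\lambda_{n+2}(M)\geq n+1$,
because $\lambda_{n+2}(\S^n)=2n+2$. Also
$|H\nu-X|\leq C(|w|+|\nabla w|+|\nabla^2w|)$. Fix a cutoff $\chi$ supported in
$[0,1/2)$ and equal to $1$ near $0$. Let $r\to0$ and $h=\varphi(0)$.

\begin{itemize}
\item If $n\leq3$, take $\varphi=r\chi$. Then $H$ is bounded, $h=r$ and
$\mathcal E\leq Cr^2$.
\item If $n=4$ and $p\geq4$, take $\varphi=-r^2\chi(t)\log(r^2+t^2)$. Then
$\|w\|_{C^1}\leq Cr$ and $|H\nu-X|\leq Cr^2/(r^2+t^2)$. So $H$ is bounded,
$h=2r^2\log\frac1r$ and $\mathcal E\leq Cr^4\log\frac1r$.
\item If $n\geq5$ and $p\geq n$, take $\varphi=cr^{2-n/p}\chi(t/r)$ with $c>0$
small and fixed. Then $\|H\|_p\leq C$, $h=cr^{2-n/p}$ and
$\mathcal E\leq Cr^{n-2n/p}$.
\end{itemize}
In each case $\omega_{n,p}(\mathcal E)\leq Ch$.

There remains the case $n\geq4$, $n-1<p<n$. Put $h=r^{p-n+1}\geq r$. Near each
$\pm e_i$, cut off $g$ between $|y|=3r$ and $|y|=4r$. Replace the flat disc
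$\{|y|\leq2r\}$ by a collar, an outward cylinder of radius $r$ and length $h$,
and a cap; the collar and the cap are fixed smooth shapes scaled by $r$. The
modified region has volume at most $Chr^{n-1}$, and $|B|\leq C/r$ there.
Therefore
$$\int_M|H|^p\leq C(1+hr^{n-1-p})\leq C,\qquad
\mathcal E\leq Chr^{n-3}=Cr^{p-2}.$$
Again $\omega_{n,p}(\mathcal E)\leq Ch$. Lemma \ref{spec} with $N=\S^n$ and
$\tau=r$ gives $\lambda_{n+2}(M)\geq n+1$ for small $r$.
\end{proof}

\begin{proof}[Proof of Assertion 2]
For each small $\eps$ we construct $M$, not simply connected, with
$\|H\|_\infty\leq1+C\eps$ and $\la\geq n-C\eps$. The bounds for $V(M)$ and
$\|B\|_2$ will not depend on $\eps$. Let $\{z_i\}$ be a maximal
$\ell$-separated subset of $\S^n$. It has at most $C\ell^{-n}$ points, and the
balls $B(z_i,\ell)$ cover $\S^n$ with bounded overlap.

\medskip\noindent{\em The case $n\geq3$.}
Spheres joined by a fixed number of necks, with bounded mean curvature, appear
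in \cite{agr,ag2}; their first eigenvalue tends to $0$. We let the number of
necks grow at the critical rate of the crushed ice problem \cite{rt}.

Let $\Sigma$ be the sphere flattened at scale $\ell$ around every $z_i$. Define
$\tau$ by
$$\tau^{n-2}=\Lambda\ell^n,$$
where $\Lambda=\Lambda(n)$ is chosen below. We let $\ell\to0$ with $\eps$
fixed, so $\tau/\ell\to0$. The catenoid in $\R^{n+1}$ is the minimal
hypersurface formed by the graphs of $\pm k(|y|)$, where
$$k(t)=\int_1^t(s^{2n-2}-1)^{-1/2}ds.$$
The limit $a=k(\infty)$ is finite, and $a-k(t)=O(t^{2-n})$, with the
corresponding bounds for derivatives. In particular $\int|B|^2$ is finite on
the catenoid.

Take a cutoff $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty)$. On each flat disc put
$$w(y)=a\tau-\tau\,\chi\Bigl(\frac{|y|}{\sigma\ell}\Bigr)
\Bigl(a-k\Bigl(\frac{|y|}\tau\Bigr)\Bigr),\qquad|y|\geq\tau,$$
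and put $w=a\tau$ outside these discs. The normal graphs of $w$ and $-w$ over
$\Sigma$ form a smooth embedded hypersurface $M$. It consists of two sheets
joined by several necks, so it is connected and not simply connected.

Where $|y|\leq\sigma\ell$, $M$ is minimal. Where
$\sigma\ell\leq|y|\leq2\sigma\ell$, we have
$|B|\leq C\tau^{n-1}(\sigma\ell)^{-n}=C\Lambda\sigma^{-n}\tau\to0$. Elsewhere
$M$ is parallel to $\Sigma$ at distance $a\tau$. So, for small $\ell$,
$$\|H\|_\infty\leq1+C\eps,\qquad
\int_M|B|^2\leq C+C\ell^{-n}\tau^{n-2}=C(1+\Lambda).$$

Remove the necks $\{|y|<2\tau\}$ and project each of the two sheets radially.
Lemma \ref{spec} then applies with two spheres and $h=\tau$. For small $\ell$
its constants depend only on $n$. Write $\tilde f=(f^+,f^-)$.

The Poincar\'e inequality on dyadic balls shows that the means of $f^\pm$ on
$B(z_i,\ell)$ and on the annulus at $z_i$ differ by at most
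$C\tau^{1-n/2}\|\nabla f^\pm\|_{L^2(B(z_i,\ell))}$. By (b), the means of $f$ on
the two annuli at $z_i$ differ by at most $C\tau^{1-n/2}$ times the $L^2$-norm
of $\nabla f$ on the neck and these annuli. Using the Poincar\'e inequality on
$B(z_i,\ell)$ and summing over $i$, we obtain
\begin{equation}\label{couple}
\int_{\S^n}(f^+-f^-)^2\leq C_1(n)\bigl(\ell^2+\Lambda^{-1}\bigr)
\|f\|_{H^1(M)}^2.
\end{equation}
Choose $\Lambda=(n+1)C_1(n)$.

Suppose that $\la\to\lambda<n$ along a sequence $\ell\to0$. Take first
eigenfunctions $f$ with $\|f\|_2=1$, and a subsequence along which $\tilde f$
converges weakly to $(f_\infty^+,f_\infty^-)$. Test the eigenvalue equation
against $\xi(X/|X|)$, where $\xi\in C^\infty(\S^n)$. By (a) and
$V(M\setminus U)\to0$, we can pass to the limit. Thus
$f_\infty^++f_\infty^-$ is a weak solution of $\Delta v=\lambda v$ on $\S^n$.
It has mean zero, so it vanishes. Consequently
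$\int_{\S^n}(f_\infty^+-f_\infty^-)^2=2$, whereas (\ref{couple}) bounds this
integral by $1$. Hence $\liminf\la\geq n$.

\medskip\noindent{\em The case $n=2$.}
Now $\ell$ is small and fixed. Let $m\geq3$ be the number of points $z_i$,
regarded as finite points of the Riemann sphere. Choose $k_i\in\{1,2\}$ with
$3\mid\sum k_i$. The curve $y^3=\prod_i(z-z_i)^{k_i}$ defines a cyclic triple
cover $N\to\S^2$, totally ramified at the $z_i$ and unramified elsewhere. Its
genus is $m-2$.

We claim that the pulled-back metric has $\lambda_1\geq2$. A function on $N$
splits, orthogonally both in $L^2$ and for the energy, into a function lifted
from $\S^2$ and a function $f$ whose sum on each fiber is zero. Only $f$ needs
an estimate. A circle of radius less than $\ell/2$ about $z_i$ lifts to a
single circle, of length at most $3\pi\ell$, on which $f$ has mean zero. Let
$v=(\sum_{\rm fiber}f^2)^{1/2}$, a function on $\S^2$. Wirtinger's inequality
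gives
$$\sum_i\int_{B(z_i,\ell/2)}v^2\leq C\ell^2\int_N|\nabla f|^2.$$
Since $|\nabla v|^2\leq\sum_{\rm fiber}|\nabla f|^2$, the Poincar\'e inequality
on the balls $B(z_i,\ell)$ yields
$\int_Nf^2=\int_{\S^2}v^2\leq C\ell^2\int_N|\nabla f|^2$. This proves the claim
for $\ell$ small.

Flatten $\S^2$ around the $z_i$ at a scale so small that the resulting surface
$\Sigma$ is $(1+\eps)$-bi-Lipschitz to $\S^2$. We get a branched immersion
$\phi_0:N\to\Sigma$ with $\lambda_1\geq2-C\eps$. Near each branch point, choose
a chart $w\in\mathbb C$ in which $\phi_0=(w^3/3,0)\in\mathbb C\times\R$, up to
a rigid motion. With a cutoff $\chi$ supported in this chart and equal to $1$
near $0$, put
$$\phi_\tau(w)=(w^3/3,0)+\chi(w)\bigl(-\tau^2\bar w,\ \tau\,\mathrm{Re}\,w^2\bigr).$$
Where $\chi=1$ this is Enneper's minimal surface, with metric
$(|w|^2+\tau^2)^2|dw|^2$ and $\int|B|^2\leq8\pi$. Elsewhere $\phi_0$ is an
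immersion, and $\phi_\tau\to\phi_0$ smoothly as $\tau\to0$. For small $\tau$,
therefore, $\phi_\tau$ is an immersion with $\|H\|_\infty\leq1+C\eps$ and
$\int|B|^2\leq C+8\pi m$.

The induced metrics have the form $\rho_\tau\hat g_\tau$, where $\hat g_\tau$
converges smoothly to a Riemannian metric $\hat g_0$ and $\rho_\tau\to\rho_0$
uniformly. By conformal invariance, the Dirichlet energies for $\phi_\tau$ and
$\phi_0$ agree up to a factor $1+o(1)$. By the Poincar\'e inequality for
$\hat g_0$, the two variances of a function of unit energy differ by $o(1)$,
uniformly in the function. Hence $\lambda_1$ converges as $\tau\to0$, which
completes the proof.
\end{proof}

\section{Proof of the technical Lemmas}\label{tech}

\begin{proof}[Proof of Lemma \ref{thin}]
This is Topping's argument \cite{top}, localized as in \cite{ag1}. Choose
$0<\eta<b_n$ with $(3K_0\eta)^{n/(n-1)}\leq2^{-n}\eta$. Suppose that an
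intrinsic ball $B(y,s)$ satisfies
$$V(B(y,s))\leq\eta s^n,\qquad\int_{B(y,s)}|H|^{n-1}\leq\eta s.$$
Then $\int_{B(y,s)}|H|\leq\eta s^{n-1}$ by H\"older's inequality. Applying
(\ref{sobol}) to $\min\{1,(2-2\,\mathrm{dist}(y,\cdot)/s)_+\}$, we get
$V(B(y,s/2))\leq\eta(s/2)^n$. This cannot be repeated indefinitely, since
$\eta<b_n$. So whenever $V(B(y,s_0))\leq\eta s_0^n$, there is $s\leq s_0$ with
$\int_{B(y,s)}|H|^{n-1}>\eta s$.

Assume first that $\min f\leq0<\max f$, and let $s_0=(V(\Omega)/\eta)^{1/n}$.
For $t\in[s_0,\max f]$, choose $y_t$ with $f(y_t)=t$. Then
$B(y_t,s_0)\subset\Omega$, so there is a radius $s(t)\leq s_0$ as above. Cover
$[s_0,\max f]$ by finitely many of the intervals $(t-s(t),t+s(t))$, with no
point in more than two of them. As $f$ is $1$-Lipschitz, the corresponding
balls also overlap at most twice. Hence
$$\max f\leq s_0+2\sum s(t)\leq s_0+\frac4\eta\int_\Omega|H|^{n-1}
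\leq s_0+C(V(\Omega)+T).$$
If $0<\min f\leq1$, then $\Omega=M$. We apply the estimate to $f-1$ and use
$V(M)\geq v_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hole}]
Tubes around $(n-1)$-spheres serve as barriers in \cite{cg}, where a contact
point contradicts the bound on $\|H\|_\infty$. We use such tubes in an integral
argument instead.

Let $\Lambda=\Lambda(n)$ be large. After increasing $h$, we may assume $h>0$
and $T\leq h/\Lambda$. We may also assume $h<1/(100n)$, since the distance to
be estimated is at most $2$. Fix $e\in\S^n$, let $\vartheta(x)$ be the angle
between $x$ and $e$, and let $\vartheta_0=\min_M\vartheta$. As $\int_MX=0$, we
have $\vartheta_0\leq\pi/2$. It is enough to show that $\vartheta_0<100nh$.
Suppose not.

Put $\vartheta_1=\vartheta_0+5h$, and let $\varrho$ be the Euclidean distance
to the $(n-1)$-sphere $\S^n\cap\{\vartheta=\vartheta_1\}$. On $M$ we have
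$\varrho\leq6h$ where $\vartheta\leq\vartheta_1$, $\varrho\leq h$ where
$\vartheta=\vartheta_1$, and $\varrho\geq\sin5h\geq4h$ where
$\vartheta=\vartheta_0$. Define $f=(\varrho-2h)_+$ where
$\vartheta\leq\vartheta_1$, and $f=0$ on the rest of $M$. Then $f$ is
$1$-Lipschitz and $2h\leq\max f\leq4h$. Let $\Omega=\{f>0\}$.

If $s$ denotes the distance to the axis $\R e$, then
$$\varrho^2=(s-\sin\vartheta_1)^2+(\scal xe-\cos\vartheta_1)^2.$$
So the Euclidean Hessian of $\varrho^2/2$ has the eigenvalue $1$ twice, and the
eigenvalue $(s-\sin\vartheta_1)/s$ with multiplicity $n-1$. On $\Omega$ we have
$s=|X|\sin\vartheta\geq12nh$, so the latter is at most $1/(2n)$ in absolute
value. The Euclidean gradient $P$ of $\varrho^2/2$ therefore satisfies, on
$\Omega$,
$$\mathrm{div}_MP\geq\tfrac12,\qquad|P|\leq6h,\qquad\scal{\nabla f}P\geq0.$$
Apply the identity $\int_M\mathrm{div}_M(\chi P)=n\int_M\chi\scal{H\nu}P$ with
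$\chi=\min\{jf,1\}$, and let $j\to\infty$. We find
$$\tfrac12V(\Omega)\leq6nh\int_\Omega|H|
\leq12nhV(\Omega)+6nh\,T^{\frac1{n-1}}V(\Omega)^{\frac{n-2}{n-1}}.$$
Thus $V(\Omega)\leq(24nh)^{n-1}T\leq Ch^n/\Lambda$. Lemma \ref{thin} now gives
$2h\leq Ch\Lambda^{-1/n}$, which is false for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mono}]
The weighted monotonicity formula \cite[Section 18]{sim}, obtained from the
divergence theorem for radial cutoffs of $f^a(X-x)$, gives for $r\leq r_0$
$$m(r)\leq m(r_0)+\int_r^{r_0}s^{-n}\int_{M(x,s)}
f^{a-1}\bigl(a|\nabla f|+n|H|f\bigr)\,ds.$$
The number $S=\sup_{r\leq r_0}m(r)$ is finite, because $M$ is smooth and
compact. By H\"older's inequality, the right side above is at most $S^{1-1/a}$
times the right side in the lemma. The lemma follows on taking the supremum
over $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
We choose a grid by averaging, as in the deformation theorem of Federer and
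Fleming \cite{ff}, but for all dyadic scales at once. Subdivide the faces of
$[-1,1]^{n+1}$ dyadically $j$ times and project them radially. This divides
$\S^n$ into closed {\em cubes of level $j$}, of diameter comparable to
$2^{-j}$. Let $S_j$ be the $2$-skeleton of this complex, so that
$S_j\subset S_{j+1}$. The $\rho$-neighborhood of $S_j$ has volume at most
$C(2^j\rho)^{n-2}$.

Rotate all these complexes by the same random rotation. Let $j_i$ be the least
$j$ for which $S_j$ meets $B_i=B(z_i,\rho_i)$. The vertices of level $j$ are
$C2^{-j}$-dense, so $2^{j_i}\leq C/\rho_i$. The expectation of $2^{-(n-2)j_i}$
is thus at most
$$\sum_{1\leq2^j\leq C/\rho_i}2^{-(n-2)j}\,C(2^j\rho_i)^{n-2}
\leq C\rho_i^{n-2}\log(1/\rho_i).$$
Fix a rotation with $\sum_i2^{-(n-2)j_i}\leq C\kappa$. If $\kappa_n$ is small,
then every $j_i$ is at least $1$.

Call a cube of level $j$ {\em good} if it meets no $B_i$ with $j_i=j+1$ and,
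when $j\geq1$, its parent is good. A good cube $Q$ of level $j$ misses all
$B_i$ with $j_i\leq j+1$, and the other balls miss $S_{j+1}$. Hence
$Q\cap S_{j+1}$ misses $Z$.

Let $L_j$ be the union of the good cubes of level $j$, and let $L_{-1}=\S^n$.
Fix $J$ larger than all $j_i$ and put $L=L_J$. Then $L\cap Z=\emptyset$. A
point outside $L$ lies, for some $i$, in a cube of level $j_i-1$ which meets
$B_i$. So the radii $s_i=C2^{-j_i}$ have the required properties.

Consider now a finite covering of $\S^n\setminus Z$. The complex $S_0$ misses
$Z$, and it is simply connected because $\S^n$ is. So the covering has a
trivialization over $S_0$. Suppose that it has been extended to
$L_{j-1}\cap S_j$, and let $Q$ be a good cube of level $j$. The set
$Q\cap S_{j+1}$ is the $2$-skeleton of a subdivided cube, so it is simply
connected. Its subset $Q\cap S_j$ is connected. The trivialization therefore
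extends uniquely from $Q\cap S_j$ to $Q\cap S_{j+1}$.

If two good cubes $Q,Q'$ of level $j$ meet, then $Q\cap Q'$ is a common face.
So $Q\cap Q'\cap S_{j+1}$ is connected and contains a vertex of level $j$. The
two extensions agree at this vertex, hence on the whole of this set. We have
thus extended the trivialization to $L_j\cap S_{j+1}$. At level $J$ the good
cubes themselves miss $Z$. The same argument, with $Q$ in place of
$Q\cap S_{J+1}$, extends it to $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{temple}]
The group of signed permutations acts irreducibly on $\R^{n+1}$, so its
invariant quadratic forms are multiples of the Euclidean one. Hence every
linear function $f$ with $\|f\|_2=1$ satisfies $\|(\Delta-n)f\|_2=\delta$ and
$$\mu:=\int_Mf\Delta f=\frac{nV(M)}{\|X\|_2^2},\qquad
\|\Delta f\|_2^2=\frac{n^2\|H\|_2^2}{\|X\|_2^2}.$$
In particular $|\mu-n|\leq1/2$ and
$\sigma^2:=\|\Delta f\|_2^2-\mu^2\leq\delta^2$.

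As $\delta\leq1/2$, the spectral projection for $[n-\frac12,n+\frac12]$ is
injective on linear functions. Its range has dimension at most $n+1$, because
$\lambda_{n+2}\geq n+1$. The projection is equivariant, so its range is an
irreducible representation of dimension $n+1$. Hence
$\lambda_1=\dots=\lambda_{n+1}$, and no eigenvalue lies in $(\lambda_1,n+1)$.
It follows that
$$0\leq\int_M(\Delta f-\lambda_1f)(\Delta f-(n+1)f)
=\sigma^2-(\mu-\lambda_1)(n+1-\mu).$$
So $\mu-\lambda_1\leq2\delta^2$. Finally,
$\frac n{V(M)}\int_MH^2=\mu+\sigma^2/\mu\leq\mu+\delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spec}]
The method is standard for perforated domains; compare \cite{rt}. On each
annulus, subtract the mean of $f$, extend into the ball by a fixed Sobolev
extension operator at the appropriate scale, and add the mean back. By the
Poincar\'e inequality and scaling,
$\|\tilde f\|_{H^1(N)}\leq C\|f\|_{H^1(M)}$.

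Let $\mathcal A$ be the union of the annuli. By (b) and integration along the
cylinders,
$$\int_{M\setminus U}f^2\leq Ch^2\int_M|\nabla f|^2
+C\frac h\tau\int_{\mathcal A}f^2.$$
The H\"older and Sobolev inequalities on $N$ give
$\int_{\mathcal A}f^2\leq C(I\tau^n)^{2/n}\|\tilde f\|_{H^1(N)}^2$. Together
with (c), this proves the first limit. The second follows from (a) and
Rellich's theorem.

For $\eps>0$, let $U'\subset U$ be the set where the two metrics agree up to a
factor $1+\eps$. Then $V(N\setminus U')\to0$, so
$1_{U'}\nabla\tilde f\rightharpoonup\nabla f_\infty$ in $L^2$. Weak lower
semicontinuity, followed by $\eps\to0$, gives the third limit.

The statements on volumes are the case $f=1$. For the statement on $\lambda_j$,
apply the limits to linear combinations of the first $j+1$ eigenfunctions and
use the min-max principle.
\end{proof}

\begin{thebibliography}{99}
\bibitem{all} W. K. Allard, On the first variation of a varifold,
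{\em Ann. of Math.} 95 (1972), 417--491.
\bibitem{ag1} E. Aubry, J.-F. Grosjean, Metric shape of hypersurfaces with
small extrinsic radius or large $\lambda_1$, arXiv:1210.5689.
\bibitem{ag2} E. Aubry, J.-F. Grosjean, Spectrum of hypersurfaces with small
extrinsic radius or large $\lambda_1$ in Euclidean spaces, arXiv:1210.5690.
\bibitem{agr} E. Aubry, J.-F. Grosjean, J. Roth, Hypersurfaces with small
extrinsic radius or large $\lambda_1$ in Euclidean spaces, arXiv:1009.2010.
\bibitem{cg} B. Colbois, J.-F. Grosjean, A pinching theorem for the first
eigenvalue of the Laplacian on hypersurfaces of the Euclidean space,
{\em Comment. Math. Helv.} 82 (2007), 175--195.
\bibitem{ff} H. Federer, W. H. Fleming, Normal and integral currents,
{\em Ann. of Math.} 72 (1960), 458--520.
\bibitem{hx} Y. Hu, S. Xu, Recognizing shape via 1st eigenvalue, mean curvature
and upper curvature bound, arXiv:1905.01664.
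\bibitem{ms} J. H. Michael, L. M. Simon, Sobolev and mean-value inequalities on
generalized submanifolds of $\R^n$, {\em Comm. Pure Appl. Math.} 26 (1973),
361--379.
\bibitem{rt} J. Rauch, M. Taylor, Potential and scattering theory on wildly
perturbed domains, {\em J. Funct. Anal.} 18 (1975), 27--59.
\bibitem{rei} R. C. Reilly, On the first eigenvalue of the Laplacian for
compact submanifolds of Euclidean space, {\em Comment. Math. Helv.} 52 (1977),
525--533.
\bibitem{sim} L. Simon, {\em Lectures on Geometric Measure Theory}, Australian
National University, 1983.
\bibitem{tal} G. Talenti, Elliptic equations and rearrangements,
{\em Ann. Scuola Norm. Sup. Pisa} (4) 3 (1976), 697--718.
\bibitem{tem} G. Temple, The theory of Rayleigh's principle as applied to
continuous systems, {\em Proc. Roy. Soc. London A} 119 (1928), 276--293.
\bibitem{top} P. Topping, Relating diameter and mean curvature for submanifolds
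of Euclidean space, {\em Comment. Math. Helv.} 83 (2008), 539--546.
\end{thebibliography}

\end{document}
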